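\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,stmaryrd,enumerate}
\usepackage[a4paper,margin=32mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathbf M}
\newcommand{\Leb}{\mathscr L}
\newcommand{\Haus}{\mathscr H}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\res}{\mathbin{\llcorner}}
\newcommand{\bbb}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Lip}{Lip}

\title[Decomposition of normal currents]{Morgan's decomposition problem\\ and the Frobenius theorem for normal currents}
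\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every normal current with H\"older (or Dini) orientation is an integral of rectifiable currents with no loss of mass, and that a continuous orientation is not enough. For a current tangent to a Lipschitz distribution, whose boundary has density in $L^p$ with $p>2$, we prove that integral currents can be used if and only if the distribution is involutive almost everywhere with respect to the current. This fails for $p=2$, even for smooth distributions. Brackets and flows are handled on singular measures by means of the decomposability bundle.
\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a locally normal $k$-current in an open set $\Omega\subset\R^d$. Morgan \cite[Problem 3.8]{Bro} asked whether one can write
\begin{equation}\label{eq:D}\tag{D}
T=\int R_a\dd\lambda(a),\qquad \|T\|=\int\|R_a\|\dd\lambda(a),
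\end{equation}
with integral currents $R_a$. We call this an \emph{integral decomposition}. In the weaker version of the problem the $R_a$ are only integer rectifiable, and we speak of a \emph{rectifiable decomposition}. An integral decomposition is \emph{exact} if also $\|\partial T\|=\int\|\partial R_a\|\dd\lambda(a)$.

The answer is positive for $k=1$ \cite{Smi}, and for $k=d-1$ when the boundary is rectifiable \cite{HP}. Zworski \cite{Zw} pointed out an obstruction coming from the Frobenius theorem. For $T$ tangent to a distribution of $k$-planes $W$ of class $C^1$, Alberti, Massaccesi and Stepanov \cite{AMa,AMS} showed that an integral decomposition can exist only if $W$ is involutive on $\supp T$. Conversely, an exact decomposition exists locally if $W$ is involutive \emph{everywhere} \cite{AMa}. As for the weaker version, Schioppa \cite{Sch} constructed normal currents of codimension two with no rectifiable decomposition.

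These results leave three questions, which to our knowledge were open. Does a regular orientation guarantee a rectifiable decomposition, however singular the measure $\|T\|$ may be? Is involutivity along the current sufficient for an integral one? What happens when $W$ is only Lipschitz, so that Rademacher's theorem need not define the brackets at any point of $\supp T$? The first two arise already for smooth $W$.

We answer all three, for every $2\le k<d$. The following statement collects Theorems \ref{thm:lip}, \ref{thm:dini} and Proposition \ref{prop:ex2}.

\begin{theorem*}
A locally normal current $T$ has a rectifiable decomposition in each of these cases:
\begin{enumerate}[(i)]
\item $T$ is tangent to a locally Lipschitz distribution of $k$-planes;
\item $T=\tau\mu$, where $\mu\ge0$ and $\tau$ is a locally Dini continuous $k$-vector field, not necessarily simple.
\end{enumerate}
For $2\le k\le d-2$ there is a normal current with continuous simple orientation that has no rectifiable decomposition.
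\end{theorem*}

For a Lipschitz distribution $W$, we denote by $\Inv(W)$ the set of points $x$ at which $W$ is differentiable along $W(x)$ and involutive (Definition \ref{def:inv}). Our Frobenius theorem reads as follows; see Proposition \ref{prop:boundary}, Theorem \ref{thm:integral} and Proposition \ref{prop:ex1}.

\begin{theorem*}
Let $T$ be locally normal and tangent to a locally Lipschitz distribution $W$. Assume that
\begin{equation}\label{eq:Bp}\tag{B$_p$}
\|\partial T\|=h\|T\|\qquad\text{with } h\in L^p_{\rm loc}(\|T\|)
\end{equation}
for some $p>2$. Then the following are equivalent:
\begin{enumerate}[(a)]
\item $\|T\|$ is concentrated on $\Inv(W)$;
\item $\partial T$ is tangent to $W$;
\item $T$ has an integral decomposition.
\end{enumerate}
The implications {\rm(c)}$\Rightarrow${\rm(a)}$\Leftrightarrow${\rm(b)} hold without \eqref{eq:Bp}. The implication {\rm(a)}$\Rightarrow${\rm(c)} is false for $p=2$, for all $2\le k<d$, even if $W$ is smooth.
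\end{theorem*}

If $h$ is bounded and (a) holds, or if $W$ is involutive Lebesgue-almost everywhere, we obtain exact decompositions locally (Theorem \ref{thm:exact}). In particular, every normal cycle tangent to a Lipschitz distribution is a measured lamination with $C^{1,1}$ leaves.

Our starting point is the method of Bonicatto and Del Nin \cite{BD} for the transport of currents, which builds on their work with Rindler \cite{BDR}. They pull a normal current back by a Lipschitz flow. This requires derivatives only in the directions spanned by the current, and the decomposability bundle of Alberti and Marchese \cite{AM} provides exactly these. A link between that transport equation and commuting flows has been noticed before, see the introduction of \cite{DFLM}.

Here we apply the method to $k$ vector fields at once. The difficulty is that their flows do not commute, so no Lipschitz chart straightens the current. We replace the chart by an infinite composition of flows, ordered according to the binary digits of the parameter. The resulting surfaces have jumps, but they are tangent to $W$ almost everywhere. Under (a) and \eqref{eq:Bp} we show that the flows for time $r$ commute \emph{exactly} outside a set of measure $O(r^p)$, and it follows that the jumps have finite area.

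We borrow three further devices. Discarding thin neighbourhoods of a grid comes from Alberti's Lusin-type theorem \cite{Alb}. The chaining in Proposition \ref{prop:commute} is that of Kolmogorov's continuity criterion. The iterated double covers of Proposition \ref{prop:ex2} follow \cite{Sch}. For the Lebesgue measure, Frobenius theorems for Lipschitz fields are proved in \cite{Sim,RS}, and commutation of Sobolev flows is studied in \cite{CT,BT}. The exponent $2$ is critical in \cite{BT} too, but there it measures the regularity of the fields rather than that of the current. Tangency sets of rough surfaces are studied in \cite{AMM}.

The paper is organized as follows. Section \ref{sec:prelim} contains the background and two lemmas on flows. Section \ref{sec:brackets} deals with brackets and commutation. We construct rectifiable decompositions in Section \ref{sec:rect} and integral ones in Section \ref{sec:int}. The two counterexamples are in Section \ref{sec:examples}.

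\section{Preliminaries and notation}\label{sec:prelim}

We follow \cite{Fed} for currents. Mass is dual to comass, and rectifiable currents have integer multiplicity and finite mass. For a signed measure $\mu$ we write $|\mu|$ for its variation and $\M(\mu)$ for its total variation. A current is \emph{tangent} to $W$ if the span of its orientation is contained in $W(x)$ almost everywhere.

\subsection{Decompositions}
In \eqref{eq:D} the measure $\lambda$ is $\sigma$-finite and the family $(R_a)$ is measurable. If $\vec T$ is simple, pairing \eqref{eq:D} with $\vec T$ shows that
\begin{equation}\label{eq:same}
\vec R_a=\vec T\qquad\|R_a\|\text{-a.e., for }\lambda\text{-a.e. }a.
\end{equation}
If $(\varphi_n)$ is a smooth partition of unity, decompositions of the currents $\varphi_nT$ together form a decomposition of $T$. Hence the existence problem is local.

\begin{lemma}\label{lem:restrict}
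Let $\sigma\mu$ be a current of finite mass, with $\mu\ge0$ and $\sigma\ne0$ simple. Let $(R_a)$ be a measurable family of rectifiable currents oriented by $\sigma/|\sigma|$, such that $\mu\ll\int\|R_a\|\dd\lambda(a)$. Then $\sigma\mu$ has a rectifiable decomposition.
\end{lemma}

\begin{proof}
Replacing $\lambda$ by an equivalent measure, we may assume that $\int\|R_a\|\dd\lambda$ is finite. Let $\theta$ be the density of $|\sigma|\mu$ with respect to it. Take the currents $R_a\res\{\theta>c\}$, $c>0$, with the measure $\lambda\otimes\Leb^1$.
\end{proof}

\subsection{Decomposability bundle}
We write $\partial_vf(x)$ for the derivative of $f$ at $x$ in the direction $v$. We say that $f$ is differentiable at $x$ along a subspace $V$ if its restriction to $x+V$ is differentiable at $x$. The bundle $V(|\mu|,x)$ enters only through the following facts.

\begin{theorem}[{\cite[Theorem 1.1 and Section 5]{AM}}]\label{thm:AM}
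Let $\mu$ be a finite signed measure with compact support in $\R^d$, and let $f$ be Lipschitz.
\begin{enumerate}[(i)]
\item $f$ is differentiable along $V(|\mu|,x)$ at $|\mu|$-a.e. $x$.
\item If $\tau\mu$ is a normal current, then $\spn\tau(x)\subset V(|\mu|,x)$ for $|\mu|$-a.e. $x$.
\item If $b$ is a bounded Borel field and $\nu=\dive(b\mu)$ is a finite measure, then $\int\partial_bf\dd\mu=-\int f\dd\nu$.
\end{enumerate}
\end{theorem}

\subsection{Flows}
Let $b$ be a bounded Lipschitz field with flow $\Phi_s$. Let $\mu$ be as in Theorem \ref{thm:AM}, and assume that $\nu=\dive(b\mu)$ is a finite measure. The next lemma is the pull-back argument of \cite{BDR,BD} for $0$-currents, with a source term.

\begin{lemma}\label{lem:duhamel}
For every $s\in\R$ we have $(\Phi_{-s})_\#\mu=\mu+\int_0^s(\Phi_{-r})_\#\nu\dd r$. In particular
\begin{equation}\label{eq:TV}
\M\big((\Phi_s)_\#\mu-\mu\big)\le|s|\,\M(\nu).
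\end{equation}
\end{lemma}

\begin{proof}
Let $\varphi\in C_c^\infty(\R^d)$ and $f_r=\varphi\circ\Phi_{-r}$. Since $f_r$ is Lipschitz and $\Phi_\epsilon(x)=x+\epsilon b(x)+o(\epsilon)$, we have $\partial_rf_r=-\partial_bf_r$ everywhere. By Theorem \ref{thm:AM}(iii), the derivative of $r\mapsto\int f_r\dd\mu$ is $\int f_r\dd\nu$.
\end{proof}

\begin{lemma}[Quasi-invariance]\label{lem:quasi}
Assume that $\nu=h\mu$ with $h\in L^p(|\mu|)$, $1<p<\infty$. For all $s\ne0$ and $\eta\in(0,1]$ there is a Borel set $X$ such that
\[
(\Phi_s)_\#(|\mu|\res X^c)\le e^\eta|\mu|,\qquad |\mu|(X)\le C_p\Big(\frac{|s|}{\eta}\Big)^p\int|h|^p\dd|\mu|.
\]
Moreover, $x\notin X$ if $|h|\le\eta/|s|$ along the trajectory of $x$ between the times $0$ and $s$.
\end{lemma}

\begin{proof}
By \eqref{eq:TV} the measures $m_r=(\Phi_{-r})_\#\mu$ are continuous in total variation. Hence $m_r=f(r,\cdot)\lambda$ for one finite measure $\lambda$ and a Borel function $f$. By Lemma \ref{lem:duhamel} we can choose $f$ absolutely continuous in $r$, with
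\[
\partial_rf(r,x)=h(\Phi_r(x))f(r,x).
\]
Set $X=\{|f(s,\cdot)|<e^{-\eta}|f(0,\cdot)|\}$. Then $|\mu|\res X^c\le e^\eta|m_s|$, which gives the first inequality. The last assertion follows from the differential equation.

Let $u=|f|^{1/p}$, and say $s>0$. Differentiating $(|f|+\epsilon)^{1/p}$ and letting $\epsilon\to0$, we get $|u(s,x)-u(0,x)|\le\int_0^s|h(\Phi_r(x))|u(r,x)\dd r$. By H\"older's inequality,
\[
\int|u(s,\cdot)-u(0,\cdot)|^p\dd\lambda\le s^p\int|h|^p\dd|\mu|.
\]
On $X$ the integrand on the left is at least $(1-e^{-\eta/p})^p|f(0,\cdot)|$. This proves the second inequality.
\end{proof}

We will apply this lemma along chains. Let $G_1,\dots,G_n$ be flow maps, possibly of different fields, with parameters $\eta_l$ and exceptional sets $X_l$. We say that $x$ \emph{survives $n$ steps} if $G_{l-1}\circ\dots\circ G_1(x)\notin X_l$ for all $l\le n$. Let $Y_n$ be the set of such points, and let $K=\exp\sum_l\eta_l$. By induction,
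\begin{equation}\label{eq:chain}
(G_n\circ\dots\circ G_1)_\#(|\mu|\res Y_n)\le K|\mu|,\qquad |\mu|(Y_{n-1}\setminus Y_n)\le K|\mu|(X_n).
\end{equation}

\section{Brackets along the decomposability bundle}\label{sec:brackets}

For Lipschitz fields $v,w$ we set $[v,w](x)=\partial_{v(x)}w(x)-\partial_{w(x)}v(x)$ whenever both derivatives exist.

\begin{definition}\label{def:inv}
Let $W$ be a locally Lipschitz distribution and $P(x)$ the orthogonal projection onto $W(x)$. The Borel set $\Inv(W)$ consists of the points $x$ such that $P$ is differentiable at $x$ along $W(x)$ and $[P\xi,P\xi'](x)\in W(x)$ for all $\xi,\xi'\in\R^d$.
\end{definition}

After a rotation, write $x=(t,y)\in\R^k\times\R^{d-k}$. Near a given point, $W$ is spanned by fields $v_i=(e_i,b_i)$, $i=1,\dots,k$, with $b_i:\R^d\to\R^{d-k}$ bounded and Lipschitz. The fields $v_i$ and the projection $P$ are smooth functions of one another, and the brackets $[v_i,v_j]$ have no $t$-component. By the Leibniz rule, $x\in\Inv(W)$ if and only if the $v_i$ are differentiable at $x$ along $W(x)$ and all their brackets vanish at $x$.

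We say that a normal current is \emph{in graph form} if
\[
T=\tau\mu,\qquad \tau=v_1\wedge\dots\wedge v_k,
\]
with $\mu$ a signed measure with compact support. Every locally normal current tangent to $W$ is in graph form after multiplication by a cutoff with small support. We denote by $\Phi^i$ the flow of $v_i$, and by $\tau_i$, $\tau_{ij}$ the product $\tau$ with the indicated factors omitted. Constants $C$ may depend on $d$, $p$ and the $W^{1,\infty}$ norms of the $v_i$.

\subsection{The boundary}
For $C^1$ distributions, the following proposition is contained in \cite{AMS}.

\begin{proposition}\label{prop:boundary}
Let $T$ be in graph form. Then $\nu_i=\dive(v_i\mu)$ is a measure with $|\nu_i|\le\|\partial T\|$, the $v_i$ are differentiable along $W(x)$ at $|\mu|$-a.e. $x$, and
\begin{equation}\label{eq:boundary}
\partial T=\sum_i(-1)^i\tau_i\,\nu_i+\sum_{i<j}(-1)^{i+j}[v_i,v_j]\wedge\tau_{ij}\,\mu.
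\end{equation}
Consequently {\rm(c)}$\Rightarrow${\rm(a)}$\Leftrightarrow${\rm(b)} for every locally normal current tangent to $W$.
\end{proposition}

\begin{proof}
Testing $\partial T$ with $\varphi\bigwedge_{j\ne i}dt_j$ gives $(-1)^{i-1}\int\partial_{v_i}\varphi\dd\mu$. This proves the first claim. The second follows from Theorem \ref{thm:AM}(i),(ii).

Let $\omega$ be a test $(k-1)$-form and $a_i=\langle\tau_i,\omega\rangle$. Cartan's formula
\begin{equation}\label{eq:cartan}
\langle\tau,d\omega\rangle=\sum_i(-1)^{i-1}\partial_{v_i}a_i+\sum_{i<j}(-1)^{i+j}\langle[v_i,v_j]\wedge\tau_{ij},\omega\rangle
\end{equation}
involves the fields only through their values and the derivatives $\partial_{v_i}v_j$. Hence it holds $|\mu|$-a.e. Integrating it and applying Theorem \ref{thm:AM}(iii) to $a_i$, we obtain \eqref{eq:boundary}.

The $(k-1)$-vectors $\tau_i$ and $e_\alpha\wedge\tau_{ij}$, $\alpha>k$, are linearly independent. Therefore $\partial T$ is tangent to $W$ if and only if the brackets vanish $|\mu|$-a.e., which is (a)$\Leftrightarrow$(b). For the same reason, $|[v_i,v_j]|\,|\mu|\le C\|\partial T\|$.

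If $R$ is an integral current, then $\|R\|$ and $\|\partial R\|$ are mutually singular. If $R$ is also tangent to $W$, the last inequality shows that $\|R\|$ is concentrated on $\Inv(W)$. Together with \eqref{eq:same}, this gives (c)$\Rightarrow$(a).
\end{proof}

\subsection{Commutation of the flows}
Fix $i\ne j$ and set
\[
c_r(x)=\big|\Phi^i_r(\Phi^j_r(x))-\Phi^j_r(\Phi^i_r(x))\big|.
\]

\begin{lemma}\label{lem:small}
If $T$ is in graph form and satisfies {\rm(a)}, then $\int c_r\dd|\mu|=o(r^2)$ as $r\to0$.
\end{lemma}

\begin{proof}
The points of the two broken trajectories have the form $z=x+\alpha v_i(x)+\beta v_j(x)+O(r^2)$, with $0\le\alpha,\beta\le r$. In particular $c_r\le Cr^2$ everywhere. If $x\in\Inv(W)$, the Lipschitz bound and the differentiability along $W(x)$ give
\[
v_l(z)=v_l(x)+\alpha\,\partial_{v_i}v_l(x)+\beta\,\partial_{v_j}v_l(x)+o(r).
\]
Integrating along the trajectory, and evaluating all terms at $x$, we find
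\[
\Phi^i_r(\Phi^j_r(x))=x+r(v_i+v_j)+\tfrac{r^2}2\big(\partial_{v_i}v_i+\partial_{v_j}v_j\big)+r^2\partial_{v_j}v_i+o(r^2).
\]
Thus $c_r(x)=r^2|[v_i,v_j](x)|+o(r^2)=o(r^2)$. We conclude by dominated convergence.
\end{proof}

A \emph{word} at scale $r$ is a composition of maps taken from $\Phi^1_r,\dots,\Phi^k_r$. Let $Z_r$ be the set of points at which some word of length at most $k+1$ disagrees with one of its rearrangements.

\begin{proposition}\label{prop:commute}
Let $T$ be in graph form and satisfy {\rm(a)}. Assume that $\nu_l=h_l\mu$ for all $l$, and that
\[
H:=\sum_l\int|h_l|^p\dd|\mu|<\infty\qquad\text{for some }p\in(2,\infty).
\]
Then $|\mu|(Z_r)\le CHr^p$ for $0<r\le1$.
\end{proposition}

\begin{proof}
\emph{Step 1.} Let $A=\Phi^i_{r/2}$ and $B=\Phi^j_{r/2}$, and let $L$ bound the Lipschitz constants of the fields. Consider the compositions
\[
AABB,\quad ABAB,\quad BAAB,\quad BABA,\quad BBAA,
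\]
applied to $x$. Consecutive ones differ by an exchange of $A$ and $B$, performed at the points $Bx$, $ABx$, $x$ and $Ax$ respectively. Hence
\[
c_r(x)\le e^{Lr}\big(c_{r/2}(x)+c_{r/2}(Ax)+c_{r/2}(Bx)+c_{r/2}(ABx)\big).
\]
Let $A_l,B_l$ be the two flows for time $2^{-l}r$. Iterating, we get
\begin{equation}\label{eq:tree}
c_r(x)\le e^{2Lr}\sum_{G}c_{2^{-n}r}(G(x)),
\end{equation}
where $G$ runs over the $4^n$ compositions $U_n\circ\dots\circ U_1$ with $U_l\in\{\mathrm{id},A_l,B_l,A_lB_l\}$.

\emph{Step 2.} Apply Lemma \ref{lem:quasi} to $A_l$ and $B_l$ with $\eta_l=2^{-\alpha l}$, where $\alpha=(p-2)/(2p)$. The constants $K$ in \eqref{eq:chain} are then bounded uniformly over all chains $G$ and all $n$. Let $Y$ be the set of points that survive all these chains. The chains form a tree with fewer than $4^l$ steps at level $l$. Since $p(1-\alpha)>2$,
\[
|\mu|(Y^c)\le CH\sum_{l\ge1}4^l\big(2^{-l}r/\eta_l\big)^p\le CHr^p.
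\]
On the other hand, \eqref{eq:tree}, \eqref{eq:chain} and Lemma \ref{lem:small} give
\[
\int_Yc_r\dd|\mu|\le C\,4^n\int c_{2^{-n}r}\dd|\mu|\longrightarrow0\qquad\text{as }n\to\infty.
\]
Hence $|\mu|(\{c_r\ne0\})\le CHr^p$.

\emph{Step 3.} A rearrangement is a product of exchanges of adjacent letters. So $Z_r$ is covered by boundedly many sets $G^{-1}(\{c_r\ne0\})$, where $G$ is a word of length less than $k$ and $(i,j)$ varies. Each has measure at most $CHr^p$, by Step 2 and \eqref{eq:chain} with all $\eta_l=1$.
\end{proof}

\section{Rectifiable decompositions}\label{sec:rect}

\subsection{Dyadic compositions}
Let $v_1,\dots,v_m$ be bounded fields with a concave modulus of continuity $\varpi$. Set $r_l=2^{-l}$ and assume the Dini condition $\sum_l\varpi(r_l)<\infty$. Suppose we are given maps $K^i_l$, possibly defined only on subsets of $\R^d$, such that
\begin{equation}\label{eq:step}
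|K^i_l(x)-x-r_lv_i(x)|\le Cr_l\varpi(r_l).
\end{equation}
Write $s\in Q=[0,1)^m$ in binary form, $s=\sum_{l\ge1}r_l\epsilon_l$ with $\epsilon_l\in\{0,1\}^m$, using terminating expansions when possible. Let $s^n$ be the sum of the first $n$ terms. Define
\begin{equation}\label{eq:F}
P_l=(K^m_l)^{\epsilon_{l,m}}\circ\dots\circ(K^1_l)^{\epsilon_{l,1}},\qquad F_s(x)=\lim_{n\to\infty}P_n\circ\dots\circ P_1(x).
\end{equation}
By \eqref{eq:step}, the limit exists whenever all the compositions are defined.

\begin{lemma}\label{lem:diff}
For every $x$, the map $g(s)=F_s(x)$ is differentiable, relative to its domain, at every point of its domain outside a null set independent of $x$. At these points $\partial_ig=v_i(g)$.
\end{lemma}

\begin{proof}
The steps after the $n$-th block have total duration at most $mr_n$, and they take place within distance $Cr_n$ of $g(s^n)$. Hence, if $s$ and $s'$ lie in the same dyadic cube of side $r_n$,
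\begin{equation}\label{eq:whitney}
\Big|g(s')-g(s)-\sum_i(s_i'-s_i)v_i(g(s))\Big|\le Cr_n\varpi(r_n).
\end{equation}
Choose $\delta_n>0$ with $\sum\delta_n<\infty$ and $\varpi(r_n)/\delta_{n+1}\to0$. By the Borel--Cantelli lemma, for almost every $s$ and all large $n$, the point $s$ has distance at least $\delta_nr_n$ from the boundary of its dyadic cube of side $r_n$.

Fix such an $s$, let $s'\to s$, and let $n$ be the last generation in which $s$ and $s'$ share a cube. Then $n\to\infty$ and $|s-s'|\ge\delta_{n+1}r_{n+1}$. So the right-hand side of \eqref{eq:whitney} is $o(|s-s'|)$.
\end{proof}

By \cite[3.1.8]{Fed}, these points of differentiability are covered by countably many sets on which $g$ is Lipschitz. Hence the area formula applies to $g$.

\subsection{Lipschitz distributions}

\begin{theorem}\label{thm:lip}
Every locally normal current tangent to a locally Lipschitz distribution of $k$-planes has a rectifiable decomposition.
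\end{theorem}

\begin{proof}
We may assume that $T$ is in graph form. Take $m=k$ and $K^i_l=\Phi^i_{r_l}$ in \eqref{eq:F}. Each $F_s$ is a bi-Lipschitz homeomorphism of $\R^d$. We pull $\mu$ back by setting
\[
m_s=(F_s^{-1})_\#\mu.
\]
We have $F_s=G\circ F_{s^n}$, where $G$ is a uniform limit of compositions of flows of total duration at most $kr_n$. By \eqref{eq:TV}, the triangle inequality and lower semicontinuity,
\begin{equation}\label{eq:ms}
\M(m_s-m_{s^n})=\M(G_\#\mu-\mu)\le kr_n\M(\partial T).
\end{equation}
Let $\lambda$ be a finite measure with respect to which the countably many $m_{s^n}$ are absolutely continuous. By \eqref{eq:ms}, $m_s=f(s,\cdot)\lambda$ for every $s$, with $f$ Borel.

Set $\chi_\sigma=\mathbf 1_{\{f>\sigma\}}$ for $\sigma>0$ and $\chi_\sigma=-\mathbf 1_{\{f<\sigma\}}$ for $\sigma<0$. Define
\begin{equation}\label{eq:R}
\langle R_{x,\sigma},\omega\rangle=\int_Q\chi_\sigma(s,x)\,\langle\tau,\omega\rangle(F_s(x))\dd s.
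\end{equation}
The $t$-component of $F_s(x)$ is $t(x)+s$, so $s\mapsto F_s(x)$ is injective. By Lemma \ref{lem:diff} and the area formula, $R_{x,\sigma}$ is rectifiable, and $\|R_{x,\sigma}\|$ is the image of $|\chi_\sigma||\tau(F_s(x))|\dd s$.

Finally, $\int\chi_\sigma\dd\sigma=f$ and $\int|\chi_\sigma|\dd\sigma=|f|$, while $F_s$ maps $m_s$ to $\mu$ and $|m_s|$ to $|\mu|$. Integrating with respect to $\lambda\otimes\Leb^1$ gives \eqref{eq:D}.
\end{proof}

\subsection{Dini orientations}
Dini fields need not have a flow. We replace it by random maps, obtained from Smirnov's theorem \cite[Theorem C]{Smi}, which we use in this form. Let $S$ be a normal $1$-current with compact support, and assume that no nonzero cycle has the form $\theta S$ with $0\le\theta\le1$. Then $S$ has an exact decomposition into simple Lipschitz curves.

We also use Alberti's theorem \cite{Alb}. Every Borel matrix field on a cube agrees with the differential of a $C^1$ map outside a set of arbitrarily small measure.

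\begin{theorem}\label{thm:dini}
Let $T=\tau\mu$ be locally normal, with $\mu\ge0$ and $\tau$ locally Dini continuous. Then $T$ has a rectifiable decomposition.
\end{theorem}

\begin{proof}
We may assume that $\mu$ is finite with compact support, and that $\tau$ is bounded and Dini on $\R^d$.

\emph{Step 1.} The contractions $v_I=\tau\res dx_I$, $|I|=k-1$, are Dini fields that span $\spn\tau$. Each $\dive(v_I\mu)$ is a finite measure, being a component of $\partial T$ up to sign.

By \cite[1.8.1]{Fed} and measurable selection, $\tau$ is a finite sum of simple Borel $k$-vector fields whose norms add up to the mass norm of $\tau$. Projecting them orthogonally, we may assume that their spans lie in $\spn\tau$. It therefore suffices to decompose $\sigma\mu\res B$ in the following situation. On the Borel set $B$, a fixed subfamily $v_1,\dots,v_m$ of the $v_I$ is linearly independent, and $\sigma\ne0$ is simple with $\spn\sigma\subset\spn(v_1,\dots,v_m)$.

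\emph{Step 2.} Let $\nu_i=\dive(v_i\mu)$ and $r=r_l$. The space-time current $S=(1,v_i)\,(\Leb^1\res(0,r))\otimes\mu$ has boundary
\[
\partial S=\delta_r\otimes\mu-\delta_0\otimes\mu-(\Leb^1\res(0,r))\otimes\nu_i.
\]
A cycle $\theta S$ must vanish, as one sees by testing with the differential of time. So Smirnov's theorem applies, and the curves it provides are graphs of integral curves of $v_i$.

The curves starting at time $0$ have initial distribution $\mu$. Those among them that stop before time $r$ have measure at most $r\M(\nu_i)$. The endpoints of the others have distribution at most $\mu$. Disintegrating with respect to the initial point, we obtain a partially defined Borel map $K^i_l(x,\xi)$, $\xi\in[0,1]$, with three properties:
\begin{itemize}
\item it satisfies \eqref{eq:step} wherever it is defined;
\item it is undefined on a set of $\mu\otimes\Leb^1$-measure at most $r_l\M(\nu_i)$;
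\item it maps $\mu\otimes\Leb^1$ to a measure not exceeding $\mu$.
\end{itemize}

\emph{Step 3.} Let $a=(x,(\xi_{l,i})_{l,i})$, and let $\lambda$ be the product of $\mu$ and the uniform measures in the variables $\xi_{l,i}$. Define $g_a(s)=F_s(x)$ by \eqref{eq:F}, using the maps $K^i_l(\cdot,\xi_{l,i})$.

For fixed $s$, let $\mu_s$ be the image of $\lambda$ under the partially defined map $a\mapsto g_a(s)$. Each step uses a new independent variable. By induction and passage to the limit,
\[
\mu_s\le\mu,\qquad \M(\mu-\mu_s)\le\sum_is_i\M(\nu_i).
\]
Let $E_a$ be the set of points $s$ given by Lemma \ref{lem:diff} for which $g_a(s)\in B$. Considering small $s$, we conclude that
\begin{equation}\label{eq:ac}
\mu\res B\ll\int(g_a)_\#(\Leb^m\res E_a)\dd\lambda(a).
\end{equation}

\emph{Step 4.} On $E_a$ the differential $Dg_a$ is injective. Let $\Pi(a,s)\subset\R^m$ be the $k$-plane that it maps onto $\spn\sigma(g_a(s))$. Choose a Borel field $\beta(a,s)$ of surjective linear maps $\R^m\to\R^{m-k}$ with kernel $\Pi$.

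By Alberti's theorem, for each $N$ there is a $C^1$ map $\pi_{a,N}$ on $\overline Q$ such that $D\pi_{a,N}=\beta(a,\cdot)$ on a set $E_{a,N}\subset E_a$ with $\Leb^m(E_a\setminus E_{a,N})<1/N$. This condition is Borel in $(a,\pi)$, so by von Neumann's selection theorem we can choose $\pi_{a,N}$ measurably in $a$. If $m=k$, the map $\pi_{a,N}$ is constant.

The sets $E_{a,N}\cap\pi_{a,N}^{-1}(c)$ lie in $C^1$ manifolds and are tangent to $\Pi$. They have finite $\Haus^k$ measure for a.e. $c$. Orient them so that their images under $g_a$ are rectifiable currents $R_{a,N,c}$ oriented by $\sigma/|\sigma|$. By the coarea formula and \eqref{eq:ac},
\[
\mu\res B\ll\sum_N\iint\|R_{a,N,c}\|\dd c\dd\lambda(a).
\]
Lemma \ref{lem:restrict} concludes the proof.
\end{proof}

\section{Integral decompositions}\label{sec:int}

\subsection{Boundaries with density in $L^p$}
We now show that the currents \eqref{eq:R} are integral under (a) and \eqref{eq:Bp}.

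\begin{theorem}\label{thm:integral}
Let $T$ be locally normal and tangent to a locally Lipschitz distribution $W$. Assume {\rm(a)}, and \eqref{eq:Bp} for some $p>2$. Then $T$ has an integral decomposition for which $\int\|\partial R_a\|\dd\lambda(a)$ is locally finite.
\end{theorem}

\begin{proof}
We may assume $p<\infty$. Take a locally finite partition of unity of the form $\varphi_n=\psi_n^q/\sum_l\psi_l^q$, with $q\ge p$ an even integer. Then $|\nabla\varphi_n|^p\varphi_n^{1-p}$ is bounded, so $\varphi_nT$ still satisfies \eqref{eq:Bp}. Hence we may assume the hypotheses of Proposition \ref{prop:commute}. We keep the notation of the proof of Theorem \ref{thm:lip}, and we claim that
\begin{equation}\label{eq:goal}
\iint\M(\partial R_{x,\sigma})\dd\sigma\dd\lambda(x)\le C\big(\M(T)+\M(\partial T)+H\big).
\end{equation}
This suffices, since a rectifiable current whose boundary has finite mass is integral.

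\emph{Step 1.} Let $Q_n=Q\cap r_n\mathbb Z^k$. Consider neighbours $s$ and $s'=s+r_ne_i$ in $Q_n$, and set
\[
N_{s,i}=\{x:\ F_{s'}(x)\ne\Phi^i_{r_n}(F_s(x))\}.
\]
Let $j\le n$ be the last index with $\epsilon_{j,i}=0$. In direction $i$, the digits in the positions $j,\dots,n$ are $0,1,\dots,1$ for $s$ and $1,0,\dots,0$ for $s'$. All other digits agree. We show that
\begin{equation}\label{eq:mismatch}
|m_s|(N_{s,i})\le CHr_j^p.
\end{equation}

Let $y_l=P_l\circ\dots\circ P_1(x)$, and define $P_l'$, $y_l'$ in the same way for $s'$. Suppose that $y_{l-1}\notin Z_{r_l}$ for all $j\le l\le n$. Then $y_l'=\Phi^i_{r_l}(y_l)$ for these $l$, by induction:
\begin{itemize}
\item for $l=j$, we have $y'_{j-1}=y_{j-1}$, and $P_j'$ is a rearrangement of $\Phi^i_{r_j}P_j$;
\item for $l>j$, we have $y_l'=P_l'\Phi^i_{r_l}\Phi^i_{r_l}(y_{l-1})$, and this word is a rearrangement of $\Phi^i_{r_l}P_l$.
\end{itemize}
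Taking $l=n$, we get $x\notin N_{s,i}$.

Under $|m_s|$ the point $y_n=F_s(x)$ has distribution $|\mu|$. The points $y_{l-1}$ are obtained from it by the chain $P_n^{-1},\dots,P_j^{-1}$. We use the parameter $2^{-(l-j)/2}$ for each of the flows that form $P_l^{-1}$. By \eqref{eq:chain} and Proposition \ref{prop:commute},
\[
|m_s|(N_{s,i})\le C\sum_{l\ge j}\Big(Hr_l^p\,2^{p(l-j)/2}+|\mu|(Z_{r_l})\Big)\le CHr_j^p.
\]

\emph{Step 2.} Let $\tilde m=((\Phi^i_{r_n}\circ F_s)^{-1})_\#\mu$. By \eqref{eq:TV}, $\M(\tilde m-m_s)\le r_n\M(\partial T)$. The measures $\tilde m$ and $m_{s'}$ agree outside $N_{s,i}$ and have the same total variation. Hence $|m_{s'}|(N_{s,i})=|\tilde m|(N_{s,i})$, and so
\begin{equation}\label{eq:neigh}
\M(m_s-m_{s'})\le3r_n\M(\partial T)+2|m_s|(N_{s,i}).
\end{equation}

Extend $\chi_\sigma(\cdot,x)$ by zero outside $Q$, and set $N_{s,i}=\emptyset$ unless both $s$ and $s+r_ne_i$ lie in $Q_n$. Define
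\[
B_n(x,\sigma)=r_n^{k-1}\sum_{i}\sum_{s\in r_n\mathbb Z^k}\Big(|\chi_\sigma(s+r_ne_i,x)-\chi_\sigma(s,x)|+2|\chi_\sigma(s,x)|\mathbf 1_{N_{s,i}}(x)\Big).
\]
Note that $\int|\chi_\sigma(s,x)-\chi_\sigma(s',x)|\dd\sigma=|f(s,x)-f(s',x)|$.

For each $i$, there are $2r_n^{1-k}$ pairs of neighbours with exactly one point in $Q$. There are $2^{j-1}r_n^{1-k}$ pairs in $Q_n$ with a given index $j$. By \eqref{eq:mismatch} and \eqref{eq:neigh},
\begin{equation}\label{eq:Bn}
\iint B_n\dd\sigma\dd\lambda\le C\Big(\M(T)+\M(\partial T)+H\sum_{j\ge1}2^jr_j^p\Big),
\end{equation}
and the series converges.

\emph{Step 3.} Let $\omega$ be a test $(k-1)$-form and $a_i=\langle\tau_i,\omega\rangle$. Set
\[
D_n=\sum_i(-1)^{i-1}\frac{a_i\circ\Phi^i_{r_n}-a_i}{r_n},\qquad I_n(x,\sigma)=r_n^k\sum_{s\in Q_n}\chi_\sigma(s,x)D_n(F_s(x)).
\]
Summation by parts gives $|I_n|\le C\|\omega\|_\infty B_n$.

By (a) and \eqref{eq:cartan}, $D_n$ converges boundedly and $|\mu|$-a.e. to the Lipschitz function $D=\langle\tau,d\omega\rangle$. Using \eqref{eq:ms} and $|F_s-F_{s^n}|\le Cr_n$, we find
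\begin{multline*}
\iint\big|I_n-\langle R_{x,\sigma},d\omega\rangle\big|\dd\sigma\dd\lambda\\
\le\int|D_n-D|\dd|\mu|+Cr_n\big(\Lip(D)\M(\mu)+\|D\|_\infty\M(\partial T)\big)\longrightarrow0.
\end{multline*}
Choose a subsequence along which this convergence holds for a.e. $(x,\sigma)$, simultaneously for a countable $C^1$-dense family of forms $\omega$. Along it, $\M(\partial R_{x,\sigma})\le C\liminf B_n(x,\sigma)$ almost everywhere. Fatou's lemma and \eqref{eq:Bn} give \eqref{eq:goal}.
\end{proof}

\begin{remark}
Assumption \eqref{eq:Bp} was used only to prove \eqref{eq:mismatch}, and this estimate passes to smaller measures. So the conclusion also holds for every locally normal $T'$ tangent to $W$ with $\|T'\|\le C\|T\|$, even if $\|\partial T'\|$ is singular with respect to $\|T'\|$.
\end{remark}

\subsection{Exact decompositions}
For smooth or $C^1$ foliations, the next statement goes back to \cite{Sul} for cycles and to \cite{AMa} in general.

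\begin{theorem}\label{thm:exact}
Let $T$ be locally normal and tangent to a locally Lipschitz distribution $W$. Assume one of the following:
\begin{enumerate}[(i)]
\item $\partial T$ is tangent to $W$ and $\|\partial T\|\le C\|T\|$;
\item $\Leb^d$-almost every point belongs to $\Inv(W)$.
\end{enumerate}
Then every point has a neighbourhood in which $T$ has an exact decomposition. Its members are carried by the leaves of a lamination by $C^{1,1}$ integral manifolds of $W$. If $\partial T=0$, they are entire leaves.
\end{theorem}

\begin{proof}
We work near the origin. Multiplying $T$ by the fourth power of a cutoff equal to $1$ near $0$, we may assume that it is in graph form. Under (i), it then satisfies \eqref{eq:Bp} with $p=4$, and the densities $h_l$ are bounded near $0$.

\emph{Step 1.} Assume (i). By the last assertion of Lemma \ref{lem:quasi}, with $\eta=C|s|$, the exceptional sets for small $|s|$ do not meet a fixed neighbourhood of $0$. This has two consequences.

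First, near $0$ and for small times, the flows map $\supp T$ into itself. Second, in Step 2 of the proof of Proposition \ref{prop:commute} we may take $\eta_l=C2^{-l}r$, and then all points near $0$ survive. So for small $r$ we have $c_r=0$ at $|\mu|$-a.e. point near $0$, and by continuity at every point of $\supp T$ near $0$.

By invariance, the flows commute there for all small times that are integer multiples of $r$, hence for all small times. For a small open cube $Q'\subset\R^k$ and a small ball $B\subset\R^{d-k}$, both centred at $0$, set
\[
\Psi(t,a)=\Phi^k_{t_k}\circ\dots\circ\Phi^1_{t_1}(0,a),\qquad U=\Psi(Q'\times B).
\]
The map $\Psi$ is bi-Lipschitz and $U$ is open. Let $E$ be the set of $a\in B$ such that $\partial_{t_i}\Psi(\cdot,a)=v_i(\Psi(\cdot,a))$ on $Q'$ for all $i$. For such $a$, the map $\Psi(\cdot,a)$ is of class $C^{1,1}$. We have shown that
\begin{equation}\label{eq:lam}
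\supp T\cap U\subset\Psi(Q'\times E).
\end{equation}
Under (ii), the current $\tau\Leb^d$ satisfies (i) near $0$, by Proposition \ref{prop:boundary}. So $E=B$ for small $Q'$ and $B$, and \eqref{eq:lam} holds again.

\emph{Step 2.} Let $m$ and $n_i$ be the images of $\mu\res U$ and $\nu_i\res U$ under $\Psi^{-1}$. For $\varphi\in C_c^\infty(Q'\times B)$ we have
\[
\partial_{v_i}(\varphi\circ\Psi^{-1})=(\partial_{t_i}\varphi)\circ\Psi^{-1}\qquad\text{on }\Psi(Q'\times E).
\]
By \eqref{eq:lam} and Theorem \ref{thm:AM}(iii), $\partial_{t_i}m=n_i$.

Let $\lambda$ be the projection of $|m|+\sum_i|n_i|$ to $B$; it is concentrated on $E$. Disintegrate $m$ and $n_i$ with respect to $\lambda$. Testing with product functions gives $\partial_{t_i}m_a=n_{i,a}$ for $\lambda$-a.e. $a$. Hence $m_a=f_a\Leb^k$ with $f_a\in BV(Q')$, and in $U$
\[
T=\int S_a\dd\lambda(a),\qquad S_a=\Psi(\cdot,a)_*\big(f_a\bbb{Q'}\big).
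\]
The currents $S_a$ lie in distinct fibres of the second component of $\Psi^{-1}$. So both their masses and their boundary masses add up without cancellation.

By the coarea formula, the sets $\{f_a>\sigma\}$ for $\sigma>0$, and $\{f_a<\sigma\}$ with reversed orientation for $\sigma<0$, decompose $f_a\bbb{Q'}$ exactly in $Q'$. Exactness is preserved by the $C^1$ embedding $\Psi(\cdot,a)$. Finally, if $\partial T=0$ then each $f_a$ is constant.
\end{proof}

\section{On the optimality of the assumptions}\label{sec:examples}

\subsection{The exponent $p=2$}

\begin{proposition}\label{prop:ex1}
Let $2\le k<d$. There are a smooth distribution $W$ on $\R^d$ and a normal current $T\ne0$ tangent to it such that:
\begin{enumerate}[(i)]
\item $\supp T\subset\Inv(W)$, and \eqref{eq:Bp} holds with $p=2$;
\item no nonzero integral $k$-current is tangent to $W$.
\end{enumerate}
In particular, $T$ has no integral decomposition in any open set that meets its support.
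\end{proposition}

\begin{proof}
Fix a nonzero $u_0\in C_c^\infty(\R^2;[0,1])$. Points have zero $W^{1,2}$-capacity in the plane. So there are open discs $B_j$ with dense union $O$, and functions $u_j\ge0$ equal to $1$ on $B_j$, such that $\sum_j\|u_j\|_{W^{1,2}}<\|u_0\|_{L^2}$. Then $u=(u_0-\sum_ju_j)^+\in W^{1,2}$ is bounded and nonzero, and it vanishes on $O$.

Choose a smooth $\kappa\ge0$ with $\{\kappa>0\}=O$, and set $A(t_1,t_2)=\int_{-\infty}^{t_1}\kappa(s,t_2)\dd s$. Taking $\kappa$ to be a rapidly convergent sum of bumps, we may assume that $A$ is smooth, bounded and Lipschitz. Let $W$ be spanned by
\[
v_2=e_2+A(t_1,t_2)e_{k+1},\qquad v_i=e_i\quad(i\le k,\ i\ne2).
\]
The only nontrivial bracket is $[v_1,v_2]=\kappa e_{k+1}$.

Take $T=\tau\mu$ with $\mu=(u\psi)^2\Leb^d$, where $\psi\ne0$ is a test function of the last $d-2$ variables. Then $\kappa=0$ on $\supp T$. Moreover $h_i=2\partial_{v_i}(u\psi)/(u\psi)$ belongs to $L^2(\mu)$. By \eqref{eq:boundary}, this proves (i).

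Let $R=\tau\mu'$ be an integral current tangent to $W$. Restricting it to suitable balls, we may assume that it has compact support. By the area formula, $\mu'=\Leb^k\otimes\mu'_t$, where almost every $\mu_t'$ is a finite sum of Dirac masses with integer coefficients. For $r>0$, the map $\Lambda=\Phi^2_{-r}\circ\Phi^1_{-r}\circ\Phi^2_r\circ\Phi^1_r$ translates the fibre over $t$ in the direction $e_{k+1}$ by
\[
\int_{[t_1,t_1+r]\times[t_2,t_2+r]}\kappa\dd\Leb^2>0.
\]
A nonzero finite integer combination of Dirac masses differs from each of its nontrivial translates by at least $1$ in total variation. Hence \eqref{eq:TV} gives
\[
\Leb^k(\{t:\mu'_t\ne0\})\le\M(\Lambda_\#\mu'-\mu')\le4r\,\M(\partial R).
\]
Letting $r\to0$, we get $R=0$.
\end{proof}

\subsection{Continuous orientations}
We combine double covers, as in \cite{Sch}, with a stopping rule that makes the slopes converge uniformly. We do not determine the exact modulus of continuity at which Theorem \ref{thm:dini} ceases to hold.

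\begin{proposition}\label{prop:ex2}
For $2\le k\le d-2$ there is a normal $k$-current in $\R^d$ with continuous simple orientation and no rectifiable decomposition.
\end{proposition}

\begin{proof}
We first take $k=2$ and $\R^4=\C_z\times\C_w$.

\emph{Step 1.} Fix a smooth $\zeta:\R\to[0,1]$ which is positive exactly on $(\frac14,\frac34)$ and equal to $1$ on $[\frac13,\frac12]$. Consider the two-valued function $\pm\phi(z)=\pm\zeta(|z|)\sqrt z$. Split the positive integers into consecutive blocks, the $b$-th having $N_b=N_08^b$ elements, where $N_0$ is a large integer. Set $\delta_n=1/N_b$ for $n$ in the $b$-th block. Thus $\sum_n\delta_n=\infty$.

A \emph{piece} is the graph of a smooth function $\gamma$ over a closed disc $D=\overline B(c,r)$, together with a positive weight. Its \emph{tube} is $\{z\in D,\ |w-\gamma(z)|\le r\}$. We construct compact sets $\Sigma_n$, starting from $\Sigma_0=\overline B(0,1)\times\{0\}$, which is one active piece of weight $1$.

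To obtain $\Sigma_n$, replace each active piece of generation $n-1$ by the graph of
\[
\gamma(z)\pm\delta_nr\,\phi\big((z-c)/r\big),
\]
giving half of the weight to each branch. The branches meet only where $\phi$ vanishes to infinite order. So the slope is a well-defined continuous matrix function $G_n$ on $\Sigma_n$. Let $S_n$ be the part of $G_n$ added since the beginning of the block $b$ containing $n$.

Next choose finitely many disjoint closed discs in $D$ which avoid the circles $|z-c|=\frac r4,\frac{3r}4,r$ and cover all but a fraction $2^{-n-2}$ of $D$. The one or two graphs over each of these discs are the \emph{children} of the piece. We take their radii $r'$ so small that:
\begin{itemize}
\item the tube of a child lies in the tube of its parent, and meets $\Sigma_n$ only in the child;
\item two children over the same disc are at vertical distance greater than $(n+2)r'$;
\item $nr'<\delta_nr/4$, and $S_n$ oscillates by less than $2^{-b-1}$ on each child.
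\end{itemize}
A child is \emph{active} if $|S_n|\le2^{-b}$ on it. The rest of $\Sigma_n$ is never modified again.

\emph{Step 2.} The unions of $\Sigma_n$ with the active tubes of generation $n$ decrease to a compact set $\Sigma$. Vertical projection inside these tubes defines continuous maps $q_n:\Sigma\to\Sigma_n$, which converge uniformly to the identity. In the $b$-th block we have $|S_n|\le2^{-b}+C\delta_n$ everywhere. Hence $G_n\circ q_n$ converges uniformly to a continuous function $G$, and all slopes are bounded by some $M\ge1$.

Let $\mu_n$ be the Lebesgue measure in $z$, lifted to $\Sigma_n$ with the given weights. These measures converge to a measure $\mu$ on $\Sigma$ with $(q_n)_\#\mu=\mu_n$. Set $\tau(G)=(e_1,Ge_1)\wedge(e_2,Ge_2)$. The replacements do not change the boundary, so all the currents $\tau(G_n)\mu_n$ bound the unit circle. Their limit $T=\tau(G)\mu$ is therefore normal. Its orientation is simple, and it extends continuously to $\R^4$ together with $G$.

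Let $E$ be the set of points that lie in an active tube of every generation. The parts not covered by children account for at most $\frac14$ of the mass of $\mu$. For fixed $z$, within one block, $S_n$ is a martingale with increments at most $C\delta_n$. On an inactive child, $|S_n|>2^{-b-1}$. By Doob's inequality, the inactive children account for a fraction at most $C\sum_b4^b/N_b$, which is less than $\frac14$ for large $N_0$. Thus $\mu(E)>0$.

\emph{Step 3.} Let $\Gamma$ be the graph of an $L$-Lipschitz function $\psi:\C\to\C$. Let $a_n$ be the sum of the areas of the discs of those active pieces of generation $n$ whose tubes meet $\Gamma$. Take $n>2(1+L+M)$, and consider an active piece of generation $n-1$.

Over each small disc, at most one child has a tube that meets $\Gamma$. If one does, then over that whole disc $\psi$ stays within $nr'<\delta_nr/4$ of a branch.

On the other hand, $\sqrt z$ has no continuous determination on a circle around $0$. So each circle $|z-c|=\rho$, with $\frac r3\le\rho\le\frac r2$, contains a point where $\psi$ is at distance at least $\delta_nr/2$ from both branches. This distance remains at least $\delta_nr/4$ on an arc of length $\delta_nr/(4(L+M))$. These arcs avoid the discs counted in $a_n$. Therefore
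\[
a_n\le\Big(1-\frac{\delta_n}{24\pi(L+M)}\Big)a_{n-1}.
\]
It follows that $a_n\to0$, and hence $\Haus^2(\Gamma\cap E)=0$.

Suppose that $T$ has a rectifiable decomposition. By \eqref{eq:same}, almost every $R_a$ is carried by countably many Lipschitz graphs over $\C_z$. Then $\|T\|(E)=0$, which contradicts Step 2.

For general $k$ and $d$, take $T\times\bbb{[0,1]^{k-2}}$ in $\R^{k+2}\subset\R^d$. By Fubini's theorem, $E\times[0,1]^{k-2}$ meets every Lipschitz graph over $\C_z\times\R^{k-2}$ in an $\Haus^k$-null set, and the same argument applies.
\end{proof}

\end{document}
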